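# Production of a four-quark $f_0(980)$ in $B\to f_0(980)K$ decays

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing factorization calculations of $B\to f_0(980)K$ assume a $\bar qq$ structure for the scalar meson, because the additional diagrams of a four-quark state have been considered intractable. We show, to all orders in $\alpha_s$, that these diagrams are suppressed by at least $\Lambda^2/m_B^2$, and that those in which the kaon takes the spectator quark factorize. We obtain their order-$\alpha_s$ hard kernels, including spectator scattering, for all ten four-quark operators. At this power the tree operators cannot directly produce a pair of scalar diquarks, while a $K\bar K$ molecule is produced only by $(V-A)(V-A)$ operators. For a wave function of arbitrary shape within stated kinematic cutoffs, the calculated term is at most about $1.7\%$ of the measured amplitude. It contains the whole additional tree amplitude of a hidden-strangeness state in $B^0\to f_0(980)K_S$, and changes $\Delta S$ by less than $0.004$.

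## 1 Introduction

The $f_0(980)$ has been described as a $\bar qq$ meson, a diquark–antidiquark state [1] and a $K\bar K$ molecule [2]. Its production in $B$ decays is of interest for two reasons. The large branching ratio, ${\cal B}(\bar B^0\to f_0\bar K^0)=(14.0\pm1.8)\times10^{-6}$ for ${\cal B}(f_0\to\pi^+\pi^-)=0.5$ [3], may discriminate among these pictures. The neutral mode also measures $\sin2\beta$ in a penguin transition, provided that the $b\to u\bar us$ tree amplitude is small.

Wang, Shen, Li and Lü [4] calculated $B\to f_0K$ in the perturbative QCD approach and found large contributions from $f_0$ emission. They restricted the $f_0(980)$ to the two-quark picture, judging a four-quark state too complicated for factorization. The same restriction is made in QCD factorization [3,5,6] and in recent work on related modes [7]. Four-quark production has been argued qualitatively to be suppressed [5,8]. However, Ref. [3] leaves open whether its extra diagrams matter for the rate, and Ref. [9] points out a similar extra topology in $B_s\to J/\psi f_0$. For $\sin2\beta$ the question is serious, because one of the extra diagrams is a colour-allowed tree, known from $B^0\to K^+K^-K_S$ [10].

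The closest calculations concern separate mesons. Kränkl, Mannel and Virto [11] computed the form-factor term of $B\to3\pi$ in the centre of the Dalitz plot. They noted that some of its diagrams become power-suppressed six-quark operators at the edges. Böer, Feldmann and van Dyk [12] verified factorization at lowest order for $B\to\pi\pi\ell\nu$ at large dipion mass.

Here we treat an interacting four-quark system with arbitrary colour and helicity correlations. We adapt the power counting of heavy-to-light form factors [13] and the factorization argument for two-body decays [14,15]. To our knowledge, the resulting factorization formula, selection rules and bounds are new.

Section 2 introduces the four-quark distribution amplitudes. Section 3 gives the decay amplitudes and their consequences, and Section 4 concludes. The derivations are in the two appendices.

## 2 Physical properties of a four-quark $f_0(980)$

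### 2.1 Quark structure

In both four-quark pictures the flavour content is $s\bar s(u\bar u+d\bar d)/\sqrt2$. The spin-zero clusters are $(sq)(\bar s\bar q)$ for diquarks and $(s\bar q)(q\bar s)$ for a molecule.

The physical state also has $\bar qq$ and gluonic components, so we classify diagrams by their quark flow. Call a quark line *open* if exactly one of its ends lies on the light-cone distribution amplitude (LCDA) of the $f_0$.

- *Ordinary* diagrams have zero or two open lines. These flows are already present for a $\bar qq$ meson.
- *Direct* diagrams have four or more open lines. They are the extra diagrams of the four-quark picture.
- *Direct emission* diagrams are the direct diagrams in which the spectator line ends on the kaon.

### 2.2 Light-cone distribution amplitudes

We neglect light-quark masses, isospin breaking and the $f_0$ width. The $f_0$ and the kaon move along light-like momenta $p$ and $p'$, with $2p\cdot p'=m_B^2$. For $q=u,d$, define the colour matrices

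$$
S_{\alpha\beta}=\frac{\bar s_\alpha\not p'(1-\gamma_5)s_\beta}{p\cdot p'},\qquad
Q^{L,R}_{\alpha\beta}=\frac{\bar q_\alpha\not p'(1\mp\gamma_5)q_\beta}{p\cdot p'} .
$$

The fields lie at points $z_i\parallel p'$, with gauge links understood. Let $x_1,\dots,x_4$ be the momentum fractions of the partons $s,q,\bar q,\bar s$, and let $[dx]=d^4x\,\delta(1-\sum x_i)$. For $\chi=L,R$, the two colour singlets define a two-component LCDA $\Phi^\chi=(\Phi_1^\chi,\Phi_2^\chi)$:

$$
\langle f_0(p)|\big({\rm tr}S\;{\rm tr}Q^\chi,\;-{\rm tr}\,SQ^\chi\big)|0\rangle
=\int[dx]\,e^{i\sum x_ip\cdot z_i}\,\Phi^\chi(x). \tag{1}
$$

The parton helicities are $(-,-,+,+)$ for $\chi=L$ and $(-,+,-,+)$ for $\chi=R$. We denote the negative-helicity member of the $q\bar q$ pair by $j$ and the positive-helicity member by $l$. Thus $(j,l)=(2,3)$ for $L$ and $(3,2)$ for $R$.

Up to a phase, the relation to the light-front wave function [16] is

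$$
\Phi^\chi_A=16\int[d^2k_\perp]\;c_A\cdot\psi_\chi^*,\qquad
[d^2k_\perp]=\prod_{i=1}^3\frac{d^2k_{\perp i}}{16\pi^3}. \tag{2}
$$

Each bilinear contributes a factor 4. The colour tensors $c_A$ of Eq. (1) satisfy $c_1^2=c_2^2=9$ and $c_1\cdot c_2=-3$.

Let $P_\chi=\int[dx][d^2k_\perp]|\psi_\chi|^2$ be the probability of one flavour and helicity configuration. It is unchanged by $u\leftrightarrow d$ and by reversal of all helicities, so

$$
P_L+P_R\le\tfrac14 . \tag{3}
$$

**Selection rules.** Integration over the internal transverse momentum of a spin-zero cluster keeps only its $L_z=0$ part, in which the two helicities are opposite. Together with the colour structure of the clusters, this gives

$$
\begin{aligned}
\text{scalar diquarks }(\bar{\mathbf3}\otimes\mathbf3):&\quad \Phi^L=0,\quad \Phi_1^R=\Phi_2^R,\\
K\bar K\text{ molecule}:&\quad \Phi^R=0,\quad \Phi_1^L=-\tfrac13\Phi_2^L .
\end{aligned}\tag{4}
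$$

**Normalization bound.** For the numerical bounds we make no cluster assumption. We assume only that $\psi_\chi$ is supported in

$$
\sum_i k_{\perp i}^2/x_i\le\mu_0^2,\qquad x_i\ge\epsilon . \tag{5}
$$

Here $\mu_0$ serves as the factorization scale. An invariant-mass cutoff $\mu_0$ in a model with constituent masses of at least $m$ implies Eq. (5) with $\epsilon=m^2/\mu_0^2$.

At fixed $x$, the first condition defines a six-dimensional ellipsoid. Its volume in the measure $[d^2k_\perp]$ is $x_1x_2x_3x_4\,\mu_0^6/[6(16\pi^2)^3]$. For a real function $W(x)$ and a real vector $v=(v_1,v_2)$, the Cauchy–Schwarz inequality therefore gives

$$
\left|\int[dx]\,W\,v\cdot\Phi^\chi\right|^2
\le\frac{P_\chi\mu_0^6}{96\pi^6}\,\|v\|^2\int_{x_i\ge\epsilon}[dx]\,x_1x_2x_3x_4\,W^2, \tag{6}
$$

where $\|v\|^2=9v_1^2+9v_2^2-6v_1v_2$.

We need two weights, $W=1/[x_4(x_i+x_4)]$ with $i=1,j$, and the same function divided by $x_l$. Put $X=x_i+x_4$, $x_4=Xa$ and $x_l=(1-X)b$, so that $[dx]=X(1-X)\,dX\,da\,db$. With $\ell=\ln(1/\epsilon)$, the two integrals in Eq. (6) are bounded by

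$$
\begin{aligned}
I_g&=\frac16\int_\epsilon^1dX\,\frac{(1-X)^3}{X}\int_{\epsilon/X}^1da\,\frac{1-a}{a}\\
&=\frac16\left[\frac{\ell^2}2-\frac{17\ell}6+\frac{187}{36}-\epsilon\Big(3\ell+\frac92\Big)-\frac{3\epsilon^2}4+\frac{\epsilon^3}{18}\right],\\[4pt]
I_h&=\int_\epsilon^1db\,\frac{1-b}{b}\int_\epsilon^1dX\,\frac{1-X}{X}\int_{\epsilon/X}^1da\,\frac{1-a}{a}\\
&=(\ell-1+\epsilon)\left[\frac{\ell^2}2-2\ell+3-\epsilon(\ell+3)\right].
\end{aligned}\tag{7}
$$

## 3 Calculation of the decays and discussions

We use the effective Hamiltonian in the convention of Ref. [4], where $a_1=C_2+C_1/3$ is the colour-allowed combination. After a Fierz transformation of the tree operators, all four-quark operators have one of two forms:

$$
O_{\rm odd}=(\bar s_\alpha b_\alpha)_{V-A}(\bar q_\beta q_\beta)_{V\mp A},\qquad
O_{\rm even}=(\bar s_\alpha b_\beta)_{V-A}(\bar q_\beta q_\alpha)_{V\mp A}.
$$

The tree operators $O_{1,2}$ have $q=u$. The penguin operators are summed over $q$, with an extra factor $3e_q/2$ for $O_{7,\dots,10}$.

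Appendix A establishes two statements to all orders in $\alpha_s$, within the mode analysis used for $B\to\pi\pi$ [13,15].

**(i)** Every direct diagram is suppressed by at least $\Lambda^2/m_B^2$, up to logarithms, relative to a leading-power two-body amplitude.

**(ii)** At this power, direct emission arises only from the four-quark operators, and it factorizes:

$$
\langle f_0\bar K|O_n|\bar B\rangle_{\rm em}
=\int[dx]\left[\zeta\,T_n^{\rm I}(x)+\int_0^1dy\,\zeta_J(y)\,T_n^{\rm II}(x,y)\right]\cdot\Phi^\chi(x). \tag{8}
$$

Here $\chi=L$ for $(V-A)(V-A)$ operators and $\chi=R$ for $(V-A)(V+A)$ operators.

No new $B\to K$ matrix element appears in Eq. (8). The functions $\zeta$ and $\zeta_J$ are the soft and spectator-scattering parts of the usual form factor [14,15]:

$$
F_0^{B\to K}(0)=\zeta+\int_0^1dy\,\zeta_J(y),\qquad
\zeta_J(y)=\frac{\pi\alpha_s(\mu_h)C_F}{N_c}\,\frac{f_Bf_K}{m_B\lambda_B}\,\frac{\phi_K(y)}{1-y}+O(\alpha_s^2). \tag{9}
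$$

The $s$ quark of the kaon carries the fraction $y$, $\lambda_B^{-1}$ is the inverse moment of the $B$-meson LCDA, and $\mu_h^2\sim m_B\Lambda$.

The kernels are calculated in Appendix B. At first order in the hard coupling, each flavour $q$ contributes

$$
\boxed{\;
\langle f_0\bar K|O_n|\bar B\rangle_{\rm em}
=-\pi\alpha_s\int[dx]\sum_{i=1,j}\frac{1}{x_4(x_i+x_4)}
\left(\zeta_1\,g_i+\frac{\zeta_2}{x_l}\,h_i\right)\cdot\Phi^\chi(x)\;}
\tag{10}
$$

with $\zeta_2=\int_0^1dy\,\zeta_J(y)/y$ and $\zeta_1=\zeta+\zeta_2$. The vectors $g_i$ and $h_i$ are given in Table 1. All integrals converge for the usual end-point behaviour $\Phi\sim x_1x_2x_3x_4$ and $\phi_K\sim y(1-y)$.

**Table 1.** Colour vectors in Eq. (10), for $N_c=3$.

| Operators | $\chi$ | $9g_1$ | $9g_j$ | $72h_1$ | $72h_j$ |
|---|---|---|---|---|---|
| $O_{1,3,9}$ | $L$ | $(8,0)$ | $(1,3)$ | $(1,3)$ | $(-1,21)$ |
| $O_{2,4,10}$ | $L$ | $(3,1)$ | $(0,8)$ | $(21,-1)$ | $(3,1)$ |
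| $O_{5,7}$ | $R$ | $(8,0)$ | $(-1,-3)$ | $(-1,-3)$ | $(-10,-6)$ |
| $O_{6,8}$ | $R$ | $(3,1)$ | $(3,1)$ | $(-24,-8)$ | $(-24,-8)$ |

The molecular colour structure of Eq. (4) provides a check. For $C_1O_1+C_2O_2$, the coefficients of $\Phi_2^L$ become

$$
g_j\to\frac89a_1,\qquad h_j\to\frac89\,\frac{C_1}3,\qquad
g_1\to-\frac8{27}C_1,\qquad h_1\to\frac19\Big(\frac{C_1}3-C_2\Big).
$$

The first two are the known factorizable and spectator coefficients for $K^-$ emission, multiplied by $2C_F/N_c$. For two non-interacting mesons, the $\zeta g_j$ term agrees up to an overall sign with Eqs. (3.6) and (3.7) of Ref. [12], when the current there is collinear with the emitted meson.

### 3.1 Branching ratios

Write the direct emission amplitude, which is the same for $B^-$ and $\bar B^0$, as

$$
A_{\rm em}=\frac{G_F}{\sqrt2}\left(V_{ub}V_{us}^*\,{\cal T}-V_{tb}V_{ts}^*\,{\cal P}\right).
$$

**Table 2.** Input parameters. The Wilson coefficients are rounded values at $\mu\simeq2$ GeV [14]. Electroweak penguins are omitted in the numerical evaluation.

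| Quantity | Values |
|---|---|
| $C_1,\dots,C_6$ | $-0.30,\ 1.14,\ 0.02,\ -0.05,\ 0.01,\ -0.065$ |
| Couplings | $\alpha_s=0.30$, $\alpha_s(\mu_h)=0.35$ |
| $B$ meson | $m_B=5.28$ GeV, $f_B=0.19$ GeV, $\lambda_B=0.35$ GeV, $\tau_{B^0}=1.52$ ps |
| Kaon | $f_K=0.16$ GeV, $F_0^{B\to K}(0)=0.35$ |
| CKM | $\vert V_{tb}V_{ts}\vert=0.040$, $r=\vert V_{ub}V_{us}/V_{tb}V_{ts}\vert=0.021$ |
| Cutoffs | $\mu_0=2$ GeV, $\epsilon=0.01$ |

With the inputs of Table 2, an asymptotic kaon LCDA gives $\zeta_1=0.374$ and $\zeta_2=0.048$. We use the larger values $0.38$ and $0.06$ to allow for a broader LCDA. Equation (7) gives $\sqrt{I_g}=0.654$ and $\sqrt{I_h}=3.95$.

Applying Eq. (6) to each term of Eq. (10), a pair of operators contributes at most $\kappa w\sqrt{P_\chi}$ per flavour, where

$$
\kappa=\frac{\alpha_s\mu_0^3}{\sqrt{96}\,\pi^2}=0.0248\ {\rm GeV}^3,\qquad
w=\zeta_1\sqrt{I_g}\sum_i\|g_i\|+\zeta_2\sqrt{I_h}\sum_i\|h_i\| .
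$$

Here the vectors of Table 1 are first combined with their Wilson coefficients. The results are listed in Table 3.

**Table 3.** Norms entering the bounds.

| Operators | $\sum_i\Vert g_i\Vert$ | $\sum_i\Vert h_i\Vert$ | $w$ |
|---|---|---|---|
| $O_{1,2}$ | 3.19 | 1.32 | $w_T=1.11$ |
| $O_{3,4}$ | 0.134 | 0.064 | $w_L=0.048$ |
| $O_{5,6}$ | 0.102 | 0.118 | $w_R=0.053$ |

Summing the penguins over $q=u,d$ and using Eq. (3), we obtain

$$
|{\cal T}|\le\tfrac12\kappa w_T\simeq0.014\ {\rm GeV}^3,\qquad
|{\cal P}|\le\kappa\sqrt{w_L^2+w_R^2}\simeq0.0018\ {\rm GeV}^3 . \tag{11}
$$

The measured neutral branching ratio corresponds to $|A_{\rm exp}|=4.1\times10^{-8}$ GeV, or $0.124\ {\rm GeV}^3$ in the normalization of ${\cal P}$. Therefore

$$
|A_{\rm em}/A_{\rm exp}|\lesssim1.7\% . \tag{12}
$$

By itself, direct emission gives a branching ratio of at most about $4\times10^{-9}$. Through interference it changes the rate by no more than about $3.5\%$. These limits hold even if the four-quark Fock state has unit probability.

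For the particular shape $\Phi\propto x_1x_2x_3x_4$, the cutoff $\epsilon$ is not needed. The two weights then average to 21 and 105. Using Eq. (6) with $W=1$ replaces $\sqrt{I_g}$ and $\sqrt{I_h}$ by $21/\sqrt{5040}$ and $105/\sqrt{5040}$, which lowers Eq. (11) by more than a factor of two.

The calculated term thus cannot account for the large rate. By statement (i), the amplitude through relative order $\Lambda/m_B$ contains only ordinary quark flows, whatever the dominant component of the $f_0$. The structure of the meson enters there through quantities such as $\langle f_0|\bar ss|0\rangle$, the two-parton LCDAs and the $B\to f_0$ form factor. For a four-quark meson these are independent inputs, which need not follow from one decay constant and a mixing angle.

### 3.2 CP asymmetries

Consider a direct diagram for $\bar B^0\to f_0\bar K^0$ at the power of statement (i), with a tree operator whose $u$ and $\bar u$ lines are not joined into a penguin loop. Both lines must end on the $f_0$. A hidden-strangeness state is then produced as $su\bar u\bar s$, and the spectator $\bar d$ can only enter the kaon. Hence ${\cal T}$ is the entire additional tree amplitude of such a state at this power.

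For scalar diquarks, Eqs. (4) and (8) give

$$
{\cal T}=0 \tag{13}
$$

to all orders in the hard scattering, when Eq. (4) holds at the factorization scale. The weak interaction creates $s$ and $u$ with equal helicities, whereas a scalar diquark requires opposite ones. The colour-allowed tree is present for a molecule, but it obeys Eq. (11).

For a general state, we use the standard expressions [6] for $\Delta S=A_{CP}^{mix}+\sin2\beta$ and $A_{CP}^{dir}$, expanded to first order in $r$. With $\cos2\beta\le0.73$, the shifts caused by ${\cal T}$ satisfy

$$
|\delta(\Delta S)|\le2r\cos2\beta\,\frac{|{\cal T}|}{0.124\ {\rm GeV}^3}<0.004,\qquad
|\delta A_{CP}^{dir}|\le2r\,\frac{|{\cal T}|}{0.124\ {\rm GeV}^3}<0.005 . \tag{14}
$$

These inequalities hold for any strong phase and any value of $\gamma$. For comparison, the ordinary diagrams give $\Delta S=0.079$ for the $\bar nn$ component in Ref. [4], and $0.018$–$0.033$ in the $1\sigma$ scan of Ref. [6]. Equation (14) limits the additional tree contribution that both analyses omit.

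### 3.3 Theoretical uncertainties

- The numerical bounds apply to Eq. (10), which is of leading order in $\alpha_s$ and $1/m_B$. Chirally enhanced corrections may be comparable to it [12]. Direct emission would need an enhancement of about 60 in amplitude to explain the rate alone.

- The bounds scale as $\mu_0^3$ and grow only logarithmically as $\epsilon$ decreases. They are quoted for the inputs of Table 2.

- Direct diagrams in which the spectator enters the $f_0$ or is annihilated obey statement (i), but we have not calculated them. They affect the penguin amplitudes and the tree amplitude of the charged mode. A $u\bar ud\bar d$ admixture would also let them contribute to the neutral tree amplitude.

- A quark pair can annihilate within an LCDA. The division into ordinary and direct terms is therefore scheme dependent beyond lowest order, and evolution can change Eq. (4) at order $\alpha_s\ln\mu$.

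- We have not determined the ordinary matrix elements of a four-quark meson, so we give no new prediction for the total branching ratio.

## 4 Conclusion

We have extended the factorization treatment of $B\to f_0(980)K$ to direct emission of a four-quark state. The results are the following.

- All additional diagrams of the four-quark picture are suppressed by at least $\Lambda^2/m_B^2$.

- Direct emission factorizes into four-quark LCDAs and the usual $B\to K$ functions. Its order-$\alpha_s$ kernels are given by Eq. (10) and Table 1.

- Scalar diquarks are emitted only by $(V-A)(V+A)$ operators, and a $K\bar K$ molecule only by $(V-A)(V-A)$ operators.

- For any wave function obeying Eq. (5) with the stated cutoffs, the calculated term changes the rate by at most about $3.5\%$, and its tree part changes $\Delta S$ by less than $0.004$.

## Appendix A: Power counting

We assume the usual hard, hard-collinear, collinear and soft regions [13,15]. A contribution consists of:

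- a hard vertex $H$, containing the weak operator;
- two jets $J_f$ and $J_K$, of virtuality $m_B\Lambda$;
- a collinear matrix element for each light meson;
- a soft part, containing the $B$ meson.

End-point divergences that link soft and collinear factors affect logarithms but not powers.

**Scaling.** Eliminate dependent field components by the equations of motion. Apart from Wilson lines, a jet is then connected to the other parts through good quark components, transverse gluons and transverse derivatives.

Normalize each field as a relativistic creation or annihilation operator integrated over transverse momentum. It is invariant under boosts along the jet axis and has mass dimension one, like a transverse derivative. We count each of these objects as one unit.

Let a jet have $n_H$ units at $H$, $n_M$ at the meson and $n_S$ at the soft part. Boost invariance leaves one scale in each factor. Dimensional analysis then gives

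$$
m_B^{-n_H}\,(m_B\Lambda)^{(n_H-n_M-n_S)/2}\,\Lambda^{n_M+n_S}
=(\Lambda/m_B)^{N_J/2},\qquad N_J=n_H+n_M+n_S .
$$

If $n_S=0$, the jet is trivial and $n_H=n_M$.

A light soft field or derivative of dimension $D$ attached directly to $H$ costs $(\Lambda/m_B)^D$, or $2D$ units. Let $N_0$ be the total of these units. The heavy-quark field cancels the scaling of the $B$ state, and each light-meson state supplies $\Lambda^{-1}$. Thus

$$
A\sim G_Fm_B^3\,(\Lambda/m_B)^{N/2-2},\qquad N=N_f+N_K+N_0 . \tag{15}
$$

Ordinary emission has $N=4+5=9$, which reproduces the known scaling $G_Fm_B^{1/2}\Lambda^{5/2}$. Weak annihilation has $N=4+4+3=11$.

**$N$ is odd.** Each segment of a quark line through a jet has two ends and costs two units. Chirality is conserved along it. The good component of a soft quark is the spinor of a quark moving opposite to the jet. A segment with exactly one soft end therefore changes the angular momentum about the jet axis by $\pm1$, and every other segment conserves it.

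Each transverse gluon or derivative also carries $\pm1$. Rotational invariance of the jet then implies that $N_J$ has the parity of its number of soft quark ends. Similarly, $N_0$ has the parity of the number of soft quarks at $H$. The soft part annihilates a $B$ meson and so contains an odd number of light-quark fields. Hence $N$ is odd.

**Statement (i).** A direct diagram has at least four segments in $J_f$, so $N_f\ge8$. The two valence partons of the kaon have different flavours and lie on different lines, so $N_K\ge4$. Since $N$ is odd, $N\ge13$. By Eq. (15), this is a suppression of at least $\Lambda^2/m_B^2$ relative to $N=9$.

**Statement (ii).** Let $N=13$, and let the spectator line end on the kaon. The six segments just counted use twelve units. There can be no further segment and no light soft field at $H$, since each costs at least two. Exactly one gluon or transverse derivative remains.

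The other ends of the four open lines must now be the $s$ quark of the kaon and three light legs of the weak operator. This excludes dipole operators and penguin loops.

A line cannot pass between $H$ and the soft part without an extra segment or a soft quark at $H$. The three weak lines therefore enter $J_f$ from $H$, and the spectator enters $J_K$ from the soft part.

The remaining line joins the two mesons, either through $H$ or through the soft part. In the second case, $J_f$ has one soft quark end and needs the spare unit. Then $J_K$ has no connection to $H$ and cannot carry a large momentum. So this line passes through $H$, and the spare unit belongs to $J_K$.

It follows that $J_f$ is trivial and contains four quark fields without transverse derivatives. They form a colour singlet, so their soft Wilson lines cancel. Chirality fixes three helicities and the spin of the $f_0$ fixes the fourth. This leaves precisely the operators of Eq. (1).

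On the kaon side $N_K=5$, with $n_M\ge2$ and $n_S\ge1$, so $n_H\le2$. Apart from a total transverse derivative, which has no matrix element in our frame, the only currents are $\bar s\,\Gamma h_v$ and $\bar s\,\Gamma A_\perp h_v$. Their matrix elements are $\zeta$ and $\zeta_J(y)$. This establishes Eq. (8).

## Appendix B: Factorization formulae

We set $m_b=m_B$ and write $s'$ for the recoiling quark. The pair $s'\bar s$ comes from a hard gluon. Since $\bar s$ has positive helicity, $s'$ is left-handed.

In two-component spinor notation, every weak vertex is proportional to

$$
\langle1\,j\rangle\,[\,l\,b\,]. \tag{16}
$$

**Form-factor term.** Partons 1 and $j$ both have the spinor $\langle p|$, so the first factor of Eq. (16) vanishes unless the hard gluon attaches to one of them. Only these two diagrams survive.

Let $s'$ have momentum $yp'$, with $y=1$ for this term. The gluon has virtuality $x_4ym_B^2$. For attachment to parton 1, the internal quark has momentum $K=(x_1+x_4)p+yp'$, and the field at the weak vertex is replaced by

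$$
\bar s_\alpha\to-\frac{g_s^2\,(\bar s'\gamma_\mu T^cs)(\bar s\gamma^\mu T^c\not K)_\alpha}{x_4ym_B^2\,K^2}
=-\frac{2\pi\alpha_s\;S_{\rho\gamma}T^c_{\rho\alpha}T^c_{\delta\gamma}\;\bar s'_\delta}{y\,m_B^2\,x_4(x_1+x_4)} . \tag{17}
$$

The equality uses a Fierz transformation, $\bar s_L\gamma^\mu s_L=p^\mu S/2$, and $\bar s'\not p\not K=ym_B^2\bar s'$. The other weak current equals $p^\mu Q^\chi$.

Attachment to parton $j$ has the opposite sign, because $\langle1\,j\rangle$ is antisymmetric. It has $x_j$ in place of $x_1$, and the colour generator acts on $j$: $\bar q\to\bar qT^c$ for a quark and $q\to-T^cq$ for an antiquark. Each diagram therefore gives an operator

$$
-\frac{\pi\alpha_s}{y\,m_B^2\,x_4(x_i+x_4)}\,(Y_i)_{\beta\delta}\;\bar s'_\delta\not p(1-\gamma_5)b_\beta . \tag{18}
$$

The $SU(3)$ Fierz identity yields the following matrices.

| Operator type | $Y_1$ | $Y_j$ |
|---|---|---|
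| odd, $L$ | ${\rm tr}Q\,({\rm tr}S-S/3)$ | $-SQ+S\,{\rm tr}Q/3$ |
| even, $L$ | $Q\,{\rm tr}S-QS/3$ | $-{\rm tr}(SQ)+QS/3$ |
| odd, $R$ | ${\rm tr}Q\,({\rm tr}S-S/3)$ | $SQ-S\,{\rm tr}Q/3$ |
| even, $R$ | $Q\,{\rm tr}S-QS/3$ | $Q\,{\rm tr}S-QS/3$ |

Projecting $\bar s'b$ on a colour singlet replaces $Y_i$ by ${\rm tr}Y_i/3$. The remaining current has matrix element $m_B^2\zeta$.

**Spectator scattering.** Add a transverse gluon with momentum $(1-y)p'$. Angular momentum conservation requires it to have positive helicity and reverses the spin of the $b$ quark. The spinor $|b]$ is then proportional to $|p]$. Both factors in Eq. (16) now vanish, and each needs its own gluon attachment.

The external polarization $\varepsilon^\mu\propto\langle p|\gamma^\mu|p']$ satisfies $\langle p|\not\varepsilon=0$, so the external gluon cannot make the first factor nonzero. The hard gluon must therefore attach to 1 or $j$, giving Eq. (18) again, and the external gluon must attach to $b$ or $l$.

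For the $b$ quark and for an antiquark $l$, the propagators give

$$
b\to\frac{g_s\not A_\perp\not p'}{m_B^2}\,b,\qquad
q\to-\frac{g_s\not A_\perp\not p'}{x_l\,m_B^2}\,q . \tag{19}
$$

The case of a quark $l$ follows by charge conjugation.

The first replacement is the one that generates $\zeta_J$ in the current $\bar s'\not p(1-\gamma_5)b$. With the factor $1/y$ in Eq. (18), it changes $\zeta$ into $\zeta_1$.

The Dirac matrix in Eq. (19) is a Lorentz generator, and $[\,l\,b\,]$ is invariant. Moving this matrix from $l$ to $b$ thus reverses its sign. Emission from $l$ therefore equals emission from $b$ times $1/x_l$, with the colour generator acting on $l$.

Put $t^c=(T^c)^{\sf T}$. Let $Y_i^c$ be obtained from $Y_i$ by the substitution $Q\to Qt^c$ for $\chi=L$, and $Q\to-t^cQ$ for $\chi=R$. Projecting $\bar s'A_\perp b$ on a colour singlet gives Eq. (10), with

$$
g_i\cdot{\cal O}=\frac{{\rm tr}\,Y_i}{N_c},\qquad
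h_i\cdot{\cal O}=\frac{{\rm tr}(Y_i^ct^c)}{C_FN_c},\qquad
{\cal O}=\big({\rm tr}S\,{\rm tr}Q,\,-{\rm tr}\,SQ\big). \tag{20}
$$

Table 1 follows from $t^ct^c=4/3$ and

$$
{\rm tr}(St^c)\,{\rm tr}(Qt^c)=-\tfrac12\Big({\cal O}_2+\tfrac13{\cal O}_1\Big),\qquad
{\rm tr}(St^cQt^c)=\tfrac12\Big({\cal O}_1+\tfrac13{\cal O}_2\Big).
$$

As a check of the relative sign, apply the same rules to ordinary two-quark emission, where $Y=Q^L$. They give the coefficient $(1+1/x_l)/N_c$ for $\zeta_J$, in agreement with Refs. [14,15].

## References

1. R. L. Jaffe, Phys. Rev. D **15**, 267 (1977).
2. J. Weinstein and N. Isgur, Phys. Rev. D **41**, 2236 (1990).
3. H.-Y. Cheng, C.-K. Chua, K.-C. Yang and Z.-Q. Zhang, arXiv:1303.4403.
4. W. Wang, Y.-L. Shen, Y. Li and C.-D. Lü, hep-ph/0609082.
5. H.-Y. Cheng, C.-K. Chua and K.-C. Yang, hep-ph/0508104.
6. R. Dutta and S. Gardner, arXiv:0805.1963.
7. Z.-T. Zou, J.-P. Wang, Z. Rui and Y. Li, arXiv:2602.16423.
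8. S. Cheng and J.-M. Shen, arXiv:1907.08401.
9. R. Fleischer, R. Knegjens and G. Ricciardi, arXiv:1109.1112.
10. H.-Y. Cheng, C.-K. Chua and A. Soni, hep-ph/0506268.
11. S. Kränkl, T. Mannel and J. Virto, arXiv:1505.04111.
12. P. Böer, T. Feldmann and D. van Dyk, arXiv:1608.07127.
13. M. Beneke and T. Feldmann, hep-ph/0311335; B. O. Lange and M. Neubert, hep-ph/0311345.
14. M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, hep-ph/0104110.
15. J. Chay and C. Kim, hep-ph/0301055; C. W. Bauer, D. Pirjol, I. Z. Rothstein and I. W. Stewart, hep-ph/0401188.
16. G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).
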